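\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathds 1}
\newcommand{\Res}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\HH}{\mathbb H}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
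\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{The spectral shift function of an arbitrary trace class perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruneau, Frantz and Nicoleau constructed a spectral shift function (SSF) for non-self-adjoint trace class perturbations of a self-adjoint operator, assuming finitely many non-real eigenvalues and polynomial growth of the resolvent. We remove both assumptions. The trace formula holds for Gevrey test functions of order two. This class cannot be enlarged, and we find the critical constant in it. We then characterize all perturbation determinants, and hence all SSFs, with a two-sided estimate for the least trace norm of the perturbation. The trace formula extends to relatively trace class perturbations and to Schr\"odinger operators with complex short-range potentials in every dimension.
\end{abstract}

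\maketitle
\tableofcontents

\section{Introduction}

Let $H_0$ and $H=H_0+V$ be self-adjoint, with $V$ of trace class. Lifshits and Kre\u{\i}n \cite{Li,Kr53} found a real integrable function $\xi$, the \emph{spectral shift function} (SSF), such that
\begin{equation}\label{LK}
\Tr\big(f(H)-f(H_0)\big)=\int_\R\xi(\lambda)f'(\lambda)\,d\lambda .
\end{equation}
Its Cauchy transform is a logarithm of the perturbation determinant
\begin{equation}\label{det}
D(z)=D_{H/H_0}(z):=\Det\big(I+V(H_0-z)^{-1}\big).
\end{equation}
In this setting one knows exactly which $\xi$ occur (all real integrable functions) and which $f$ are allowed (the operator Lipschitz functions \cite{Pe}; see \cite{APZ} for relative perturbations).

Work on non-self-adjoint $H$ has mostly concerned contractions and dissipative operators, with analytic or rational $f$ \cite{Kr87,Ry,MSZ,MNP,MNP26}. Malamud and Neidhardt \cite{MN} allow an arbitrary trace class perturbation of an accumulative operator. They obtain a trace formula for the resolvent in terms of the non-real eigenvalues and a measure on $\R$. Compactly supported test functions were treated by Bruneau, Frantz and Nicoleau \cite{BFN}. They define $f(H)$ by the Helffer--Sj\"ostrand formula and prove \eqref{LK} with a distribution $\xi$, under a finiteness hypothesis on the non-real eigenvalues and a polynomial bound on the resolvent.

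Our first aim is to prove the trace formula without these hypotheses and to determine the test functions for which this is possible. Our second aim is to solve the inverse problem, that is, to say exactly which functions $D$, and hence which $\xi$, arise from a trace class perturbation. To our knowledge, neither question has been answered before.

Several tools are borrowed. The factorization of $D$ in Sections \ref{ss:res} and \ref{ss:ex}, and with it the form \eqref{struct} of $\xi$, is a rearrangement of results in \cite{Kr87,MN,MSZ}; we include the short proof. An eigenvalue sum like the one in \eqref{TF} appears in Rybkin's formula for contractions \cite{Ry}. The link between resolvent growth and non-quasianalytic functional calculi goes back to Lyubich and Matsaev \cite{LM} and to Dyn'kin \cite{Dy}, whose form of the calculus we use. The condition $\Psi(h)<\infty$ below is a half-plane version of one studied by Kim \cite{Ki}. The $\db$-correction of a cut-off in Lemma \ref{div} follows an idea of Jones \cite{Jo}.

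\medskip\noindent\emph{Notation.}
We write $z=x+iy$, $\C^\pm=\{\pm y>0\}$, $dA=dx\,dy$, $\cD(I)=C_c^\infty(I)$ and $\hat f(t)=\int e^{-itx}f(x)\,dx$. The Schatten classes are $\cL_p$, with norms $\|\cdot\|_p$, and $\HH^p$ is the Hardy space of $\C^+$. Inner products are linear in the first argument. We put $\Res_H(z)=(H-z)^{-1}$ and $\Res_0=\Res_{H_0}$. For a finite measure $\mu$, with total variation $\|\mu\|$, let
\[
\cC\mu(z)=\int\frac{d\mu(t)}{t-z},\qquad \cT\mu(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{d\mu(t)}{t-x}.
\]
The Hilbert transform $\cT\mu$ is taken in the sense of distributions, so that $\cC\mu(\cdot\pm i0)=\pi\cT\mu\pm i\pi\mu$.

\section{Assumptions and main results}

\subsection{Abstract setting}
Let $H_0$ be self-adjoint on a separable Hilbert space, not necessarily semibounded. Let $V\in\cL_1$ and $H=H_0+V$. We set
\[
A=H_0+\re V,\qquad B=\im V=B_+-B_-,\qquad \kappa=2\max(\Tr B_+,\Tr B_-),
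\]
where $B_\pm$ are the positive and negative parts of $B$. We use the following classical facts \cite[Ch.~IV]{GK}, \cite[Ch.~8]{Ya}.
\begin{itemize}
\item The non-real spectrum of $H$ consists of isolated eigenvalues $\lambda_j=x_j+iy_j$, which we repeat according to algebraic multiplicity. They are the zeros of $D$ in $\C\setminus\R$.
\item Perturbation determinants satisfy the chain rule, and $\sigma(z):=\Tr(\Res_H(z)-\Res_0(z))=-D'(z)/D(z)$.
\item (Kre\u{\i}n) If $V=V^*$, then $D=e^{\cC\xi}$ with $\xi$ real and $\|\xi\|_{L^1}\le\|V\|_1$.
\end{itemize}
We denote by $\xi_1$ Kre\u{\i}n's SSF of the self-adjoint pair $(A,H_0)$.

\subsection{Assumptions}
Theorem 2.1 of \cite{BFN} is stated on an open interval $I$ under two hypotheses. For bounded $I$ they read as follows.
\begin{itemize}
\item[(H1)] Only finitely many $x_j$ lie in $I$.
\item[(H2)] For some $n$, $\|\Res_H(z)\|\le C|y|^{-n}$ when $x\in I$ and $|y|>0$ is small.
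\end{itemize}
We assume neither. Instead we adapt the almost analytic extension to the operator.

\begin{definition}
A compactly supported Lipschitz function $F:\C\to\C$ is \emph{admissible} if $f:=F|_\R\in\cD(\R)$, if $F$ is holomorphic near each $\lambda_j$, and if $|\db F(z)|\,\|\Res_H(z)\|\le Cy^2$ almost everywhere. We then set
\[
F(H)=\frac1\pi\int_\C\db F(z)\,\Res_H(z)\,dA(z).
\]
We say that $F$ is of \emph{type} $K$ if $|\db F(z)|\le Ce^{-K/|y|}$.
\end{definition}

\begin{definition}
For $K>0$, let $\cG_K$ be the space of $f\in\cD(\R)$ with $|\hat f(t)|\le C_f\,e^{-2\sqrt{K|t|}}$, and let $\cG=\bigcap_K\cG_K$.
\end{definition}

The union of the $\cG_K$ is the Gevrey class of order $2$. The space $\cG$ contains all compactly supported Gevrey functions of order $s<2$, so $\cG\cap\cD(I)$ is dense in $\cD(I)$.

\subsection{Main results}
Our sign convention for $\xi$ is that of \eqref{LK}.

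\begin{theorem}[Trace formula]\label{main}
Let $H_0$ be self-adjoint and $V\in\cL_1$. There is a distribution $\xi=\xi(\cdot;H,H_0)$ of the form
\begin{equation}\label{struct}
\xi=\xi_1+\cT\mu+i\nu,\qquad \|\mu\|\le2\|B\|_1,\qquad \|\nu\|+\sum_j|y_j|\le\|B\|_1,
\end{equation}
where $\mu,\nu$ are real measures, and the following statements hold.
\begin{enumerate}
\item[(i)] The map $F\mapsto F(H)$ is an algebra morphism on the admissible functions. For each admissible $F$ we have $F(H)-f(H_0)\in\cL_1$ and
\begin{equation}\label{TF}
\Tr\big(F(H)-f(H_0)\big)=\langle\xi,f'\rangle+\sum_j\big(F(\lambda_j)-f(x_j)\big),
\end{equation}
with an absolutely convergent series.
\item[(ii)] If $K>\kappa$, every $f\in\cG_K$ has an admissible extension $F$ of some type greater than $\kappa$. For such extensions, $F(H)$ depends only on $f$ and on the germs of $F$ at the $\lambda_j$.
\item[(iii)] For every $f\in\cD(\R)$, as $\eps\to0^+$ avoiding the values $|y_j|$,
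\begin{equation}\label{jump}
\frac1{2\pi i}\int_\R f(x)\big(\sigma(x+i\eps)-\sigma(x-i\eps)\big)dx+\sum_{|y_j|>\eps}f(x_j)\longrightarrow\langle\xi,f'\rangle .
\end{equation}
\end{enumerate}
\end{theorem}

Under (H1) and (H2), the extensions of high order used in \cite{BFN} are admissible and vanish near the $\lambda_j$. So (i) and (iii) contain the existence theorem of \cite{BFN}. The next statement shows the exact role of (H1).

\begin{cor}\label{cor}
Assume only \textup{(H1)} on $I$, and put $\xi_I=\xi+\sum_{x_j\in I}\one_{[x_j,\infty)}$. Every $f\in\cG_K\cap\cD(I)$ with $K>\kappa$ has an admissible extension $F$ of type greater than $\kappa$ that vanishes near all the $\lambda_j$. The operator $f(H):=F(H)$ does not depend on the choice of $F$, and
\[
\Tr\big(f(H)-f(H_0)\big)=\langle\xi_I,f'\rangle .
\]
For a general pair, $\sigma(\cdot+i\eps)-\sigma(\cdot-i\eps)$ has a limit in $\cD'(I)$ if and only if \textup{(H1)} holds on every relatively compact subinterval of $I$.
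\end{cor}

The restriction to Gevrey functions is necessary. For a matrix $H$ with real spectrum, $f(H)$ is defined for every smooth $f$ by the Jordan form. Let
\[
N_k(f)=\sup\|f(H)-f(H_0)\|_1,
\]
where the supremum is over matrices of all sizes with $H_0=H_0^*$, $H$ of real spectrum and $\|H-H_0\|_1\le k$.

\begin{theorem}[Optimality]\label{opt}
Let $f\in\cD(\R)$ and $k>0$.
\begin{enumerate}
\item[(i)] If $f\in\cG_K$ for some $K>k$, then $N_k(f)<\infty$. If $N_k(f)<\infty$, then $f\in\cG_K$ for every $K<k$. Hence $N_k(f)$ is finite for all $k$ if and only if $f\in\cG$.
\item[(ii)] If $f$ belongs to no $\cG_K$, there is a bounded direct sum of matrices $H=\bigoplus H_n$, with real spectrum and $\im H\in\cL_1$, such that $\bigoplus f(H_n)$ is unbounded.
\item[(iii)] In general $\xi$ is not a measure. For $g\in\cD(\R)$, the supremum of $|\langle\xi,g\rangle|/\|V\|_1$ over all pairs is comparable to $\|g\|_\infty+\|\cT g\|_\infty$, with absolute constants.
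\end{enumerate}
\end{theorem}

We turn to the inverse problem. By \eqref{recover} below, knowing $D$ is equivalent to knowing $\xi$ and the $\lambda_j$. For $h$ holomorphic on $\C\setminus\R$, put
\[
h^*(s)=\sup\{|h(z)|:\ |x-s|<|y|\},\qquad \Psi(h)=\int_\R\log\big(1+h^*(s)\big)\,ds .
\]

\begin{theorem}[Description of all determinants]\label{inv}
A function $D$ on $\C\setminus\R$ is the perturbation determinant of a trace class perturbation of a self-adjoint operator if and only if
\begin{equation}\label{form}
D=e^{\cC\eta}\,(1+h),\qquad \eta\in L^1(\R;\C),\quad h\text{ holomorphic on }\C\setminus\R,\quad \Psi(h)<\infty .
\end{equation}
There is an absolute constant $C$ with the following two properties. Every pair $(H,H_0)$ has a representation \eqref{form} with $\|\eta\|_{L^1}+\Psi(h)\le C\|V\|_1$. Every function \eqref{form} is realized by a pair with $\|V\|_1\le C(\|\eta\|_{L^1}+\Psi(h))$.
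\end{theorem}

In particular, $h|_{\C^+}$ and $h|_{\C^-}$ can be prescribed independently of each other. Finally, we remove (H1) and (H2) in the relatively trace class case, treated in \cite[Theorem 2.2]{BFN}.

\begin{theorem}[Relatively trace class perturbations]\label{rel}
Let $H_0$ be self-adjoint, $H$ closed, $c\in\R$ and $m\ge1$ an integer. Assume that the spectra of $H+c$ and $H_0+c$ lie in $\{w\ne0:|\arg w|\le\theta\}$ for some $\theta<\pi/(2m)$, and that
\[
(H+c)^{-m}-(H_0+c)^{-m}\in\cL_1 .
\]
Then there is $\xi\in\cD'((-c,\infty))$ such that \eqref{TF} holds for all admissible $F$ supported in $S=\{|\arg(z+c)|<\pi/m\}$. Every $f\in\cG$ supported in $(-c,\infty)$ has such an extension. Up to an additive constant, $\xi$ is independent of $(c,m)$ on the common interval of definition.
\end{theorem}

Two points are left open. We do not decide the endpoint $K=k$ in Theorem \ref{opt}(i). Also, the operator $H_0$ constructed in Theorem \ref{inv} has spectrum $\R$, and we do not describe the determinants attached to a prescribed $H_0$.

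\section{Functional calculus}

\subsection{Resolvent estimates}\label{ss:res}
Let $H_1=A-i|B|$. Then $\|\Res_{H_1}(z)\|\le1/y$ in $\C^+$.

\begin{lemma}\label{contr}
Let $0\le W\le2|B|$, and put $d_W(z)=\Det(I+iW\Res_{H_1}(z))$ for $z\in\C^+$. Let $z_k$ be the zeros of $d_W$. There is a measure $\nu_W\ge0$ such that
\[
d_W(z)=e^{i\cC\nu_W(z)}\prod_k\frac{z-z_k}{z-\bar z_k},\qquad \|\nu_W\|+2\sum_k\im z_k\le\Tr W .
\]
Moreover, $\|(H_1+iW-z)^{-1}\|\le2/(y|d_W(z)|)$ whenever $d_W(z)\neq0$.
\end{lemma}

\begin{proof}
Put $Q=W^{1/2}$, $R=\Res_{H_1}(z)$ and $\Theta=I+iQRQ$, so that $d_W=\Det\Theta$. For $u$ in the domain of $A$,
\begin{equation}\label{diss}
-\im\langle(H_1-z)u,u\rangle\ge\tfrac12\|Qu\|^2+y\|u\|^2 .
\end{equation}
Taking $u=RQv$ gives
\[
\|\Theta v\|^2=\|v\|^2+\|Qu\|^2+2\im\langle Qv,u\rangle\le\|v\|^2-2y\|u\|^2 .
\]
Thus $\|\Theta\|\le1$ and $\|RQ\|^2\le1/(2y)$. Taking $u=Rv$ in \eqref{diss} gives $\|QR\|^2\le1/(2y)$. The eigenvalues of $\Theta^*\Theta$ lie in $[0,1]$ and their product is $|d_W|^2$. Hence $|d_W|\le1$ and $\|\Theta^{-1}\|\le1/|d_W|$. The resolvent bound now follows from
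\[
(H_1+iW-z)^{-1}=R-iRQ\Theta^{-1}QR .
\]

Since $y\Res_{H_1}(iy)\to i$ strongly as $y\to\infty$, we have $d_W(iy)=1-y^{-1}\Tr W+o(y^{-1})$. The canonical factorization of bounded analytic functions \cite[Ch.~II]{Ga} gives $\alpha\ge0$ and $\nu_W\ge0$ with
\[
-\log|d_W(iy)|=\alpha y+\int\frac{y\,d\nu_W(t)}{t^2+y^2}+\sum_k\log\Big|\frac{iy-\bar z_k}{iy-z_k}\Big| .
\]
Multiply by $y$ and let $y\to\infty$. Fatou's lemma gives $\alpha=0$ and the stated inequality. The unimodular constant in the factorization is $1$ because $d_W(iy)\to1$.
\end{proof}

For $W=2B_+$, $2B_-$ and $|B|$, the operator $H_1+iW$ equals $H$, $H^*$ and $A$, respectively. Write $d_\pm$ and $\nu_\pm$ in the first two cases, and $\zeta=\nu_{|B|}$ in the third, where $d_{|B|}$ has no zeros. Then $\|\zeta\|\le\|B\|_1$ and, for $y>0$,
\begin{equation}\label{basic}
\|\nu_\pm\|+2\sum_{\pm y_j>0}|y_j|\le2\Tr B_\pm,\qquad \|\Res_H(x\pm iy)\|\le\frac2{y\,|d_\pm(x+iy)|}.
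\end{equation}
So the resolvent is controlled on most horizontal and vertical lines, even when the eigenvalues accumulate.

\begin{lemma}\label{lines}
\textup{(a)} Let $K_1>\kappa$. There is a relatively closed set $Y\subset(0,\infty)$, with $|Y\cap(0,y)|\sim y$ as $y\to0$, such that $\|\Res_H(x\pm iy)\|\le2y^{-1}e^{K_1/y}$ for all $x\in\R$ and $y\in Y$.

\textup{(b)} Every open interval contains a compact set $Z$ of positive measure such that $\|\Res_H(z)\|\le C/|y|$ for $x\in Z$ and $0<|y|\le1$.
\end{lemma}

\begin{proof}
(a) Lemma \ref{contr} gives
\begin{equation}\label{lower}
-y\log|d_\pm(x+iy)|\le\kappa+\beta(y),\qquad \beta(y)=\sum_j|y_j|\,\psi\Big(\frac y{|y_j|}\Big),\quad \psi(r)=r\log\frac{r+1}{|r-1|}.
\end{equation}
The mean $s^{-1}\int_0^s\psi$ is bounded and tends to $0$ as $s\to0$. Since $\sum|y_j|<\infty$, dominated convergence gives $\eps^{-1}\int_0^\eps\beta\to0$. Take $Y=\{\beta\le K_1-\kappa\}$. This set is closed because $\beta$ is lower semicontinuous, and it has density one at $0$ by Chebyshev's inequality.

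(b) The functions $d_\pm$ have countably many zeros and non-zero vertical limits almost everywhere. Hence the closed sets $\{x:\ |d_\pm(x+iy)|\ge1/n\text{ for }0<y\le1\}$, $n\ge1$, cover almost all of $\R$. Now use \eqref{basic}.
\end{proof}

\subsection{Definition and properties}
The norm $\|\Res_H(z)\|$ is bounded below on bounded sets. So an admissible $F$ satisfies $|\db F|\le Cy^2$. The Cauchy--Pompeiu formula
\begin{equation}\label{CP}
F(w)=\frac1\pi\int\frac{\db F(z)}{w-z}\,dA(z)
\end{equation}
and the spectral theorem give $f(H_0)=\frac1\pi\int\db F\,\Res_0\,dA$.

\begin{prop}\label{alg}
If $F$ and $G$ are admissible, so is $FG$, and $(FG)(H)=F(H)G(H)$.
\end{prop}

\begin{proof}
The first claim follows from the Leibniz rule. In the double integral for $F(H)G(H)$, write $\Res_H(z)\Res_H(w)=(\Res_H(z)-\Res_H(w))/(z-w)$. Each of the two resulting integrals converges absolutely. By \eqref{CP}, their sum is $\frac1\pi\int(G\,\db F+F\,\db G)\Res_H\,dA$.
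\end{proof}

\begin{prop}\label{ext}
Let $K>K'>\kappa$ and $r>0$, and let $f\in\cG_K$ be supported in an open interval $I$. Then $f$ has an admissible extension of type $K'$ supported in $I\times(-r,r)$.
\end{prop}

\begin{proof}
Fix $K_1\in(\kappa,K')$ and take $Y$ from Lemma \ref{lines}. For $y\ne0$ put $\tau(y)=|Y\cap(0,|y|)|$ and $T(y)=K\tau(y)^{-2}$. Define
\[
f_T(z)=\frac1{2\pi}\int_{-T}^T\hat f(t)e^{itz}dt,\qquad F_0(z)=f_{T(y)}(z)\ \ (y\neq0),\qquad F_0=f\ \text{ on }\R .
\]
As $y\to0$, we have $\tau(y)\sim|y|$, and therefore
\begin{equation}\label{saddle}
T|y|-2\sqrt{KT}=-(K+o(1))/|y|,\qquad T=T(y).
\end{equation}
For small $|y|$ and $|t|\le T(y)$ we have $|ty|\le\frac32\sqrt{K|t|}$. So $F_0$ is continuous across $\R$, and $F_0$ and $\partial_xF_0$ are bounded in a strip $|y|\le r_0<\min(r,1)$. Only the dependence of $T$ on $y$ contributes to $\db F_0$. By \eqref{saddle},
\[
|\db F_0|\le C|T'(y)|\,e^{T|y|-2\sqrt{KT}}\le C\,\one_Y(|y|)\,e^{-K'/|y|}.
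\]
In particular, $F_0$ is Lipschitz in the strip.

Choose sets $Z_1,Z_2\subset I$ as in Lemma \ref{lines}(b), to the left and to the right of $\supp f$, and let $Z=Z_1\cup Z_2$. For $T\ge1$ we have $|f_T|\le C$ on $\R$ and $|f_T|\le C\sqrt T e^{-2\sqrt{KT}}$ on $\R\setminus\supp f$. The function $e^{\pm iTz}f_T(z)$ is bounded in $\C^\pm$, so the logarithm of its modulus is majorized by the Poisson integral of $\log|f_T|$. For $x\in Z$, the harmonic measure of $\supp f$ at $x+iy$ is $O(|y|)$, and $|y|\sqrt{T(y)}=O(1)$. Hence $\log|F_0|\le T|y|-2\sqrt{KT}+O(\log T)$ as $y\to0$. By \eqref{saddle}, $|F_0(z)|\le Ce^{-K'/|y|}$ for $x\in Z$.

Let $\chi$ be the compactly supported primitive of $\one_{Z_1}/|Z_1|-\one_{Z_2}/|Z_2|$. It equals $1$ on $\supp f$. Let $\vartheta$ be smooth, equal to $1$ near $0$ and to $0$ on $[\tau(r_0),\infty)$. Put
\[
F(z)=\chi(x)\,\vartheta(\tau(y))\,F_0(z).
\]
Then $F$ is Lipschitz, extends $f$, has the required support and satisfies $|\db F|\le Ce^{-K'/|y|}$. Moreover, $\db F=0$ outside the set $\{|y|\in Y\}\cup\{x\in Z,\ |y|\le1\}$. This set is closed in $\C\setminus\R$ and contains no $\lambda_j$. On it, $\|\Res_H\|\le C|y|^{-1}e^{K_1/|y|}$. Since $K_1<K'$, the function $F$ is admissible.
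\end{proof}

\begin{prop}\label{uniq}
Let $F$ be admissible of type $K>\kappa$. If $F$ vanishes on $\R$ and near each $\lambda_j$, then $F(H)=0$.
\end{prop}

\begin{proof}
Suppose that $F=0$ for $|y|\ge r$. Let $u(t,y)$ and $v(t,y)$ be the Fourier transforms in $x$ of $F$ and $\db F$. Then
\begin{equation}\label{ode}
\partial_y(e^{ty}u)=-2i\,e^{ty}v .
\end{equation}
Since $u(t,0)=u(t,r)=0$, we obtain for $0<y<r$
\[
u(t,y)=-2i\int_0^ye^{t(s-y)}v(t,s)\,ds=2i\int_y^re^{t(s-y)}v(t,s)\,ds .
\]
The concave function $s\mapsto ts-K/s$ is at most its value at $y$ on one of the two intervals of integration. Hence
\[
|u(t,y)|\le2e^{-K/y}\int_0^re^{K/s}|v(t,s)|\,ds .
\]
Minkowski's inequality and Plancherel's theorem give $\|F(\cdot+iy)\|_{L^2}\le Ce^{-K/|y|}$. The case $y<0$ is symmetric.

Take $K_1\in(\kappa,K)$ and $\eps\in Y$. By Stokes' formula,
\[
\Big\|\int_{|y|>\eps}\db F\,\Res_H\,dA\Big\|\le\sum_\pm\int_\R\|(F\Res_H)(x\pm i\eps)\|\,dx\le C\eps^{-1}e^{(K_1-K)/\eps}.
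\]
The right side tends to $0$ with $\eps$.
\end{proof}

Propositions \ref{ext} and \ref{uniq} prove Theorem \ref{main}(ii).

\begin{remark}\label{conv}
Conversely, let $F$ be compactly supported and Lipschitz, with $|\db F|\le Ce^{-K/|y|}$. Integrate \eqref{ode} over $y>0$ if $t<0$, and over $y<0$ if $t>0$. This gives
$|\hat f(t)|\le C\sup_{s>0}e^{-|t|s-K/s}=Ce^{-2\sqrt{K|t|}}$.
Together with Proposition \ref{ext} for $V=0$, it shows that $\cG$ is invariant under real-analytic changes of variable.
\end{remark}

\section{The SSF for trace class perturbations}

\subsection{Existence}\label{ss:ex}
By \eqref{basic}, the product $E(z)=\prod_j\frac{z-\lambda_j}{z-x_j}$ converges in $\C\setminus\R$. Lemma \ref{contr}, applied in dimension one, gives
\[
\frac{z-x_j}{z-x_j+i|y_j|}=e^{i\cC\omega_j(z)}\quad(z\in\C^+),\qquad \omega_j\ge0,\quad\|\omega_j\|\le|y_j| .
\]
Let $\omega=\sum_j\omega_j$ and $\mu_\pm=\nu_\pm+\omega-\zeta$. In $\C^+$, the chain rule through $A$ and $H_1$ gives $D=e^{\cC\xi_1}d_+/d_{|B|}$. In $\C^-$, we apply this identity to $H^*$ and conjugate. Dividing by $E$, we find
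\begin{equation}\label{DL}
D=E\,e^L,\qquad L=\cC(\xi_1\pm i\mu_\pm)\quad\text{in }\C^\pm .
\end{equation}

\begin{definition}
The SSF of $(H,H_0)$ is the distribution $\xi=\frac1{2\pi i}\big(L(\cdot+i0)-L(\cdot-i0)\big)$.
\end{definition}

The boundary values of the Cauchy transform give $\xi=\xi_1+\cT\mu+i\nu$ with
\[
\mu=\tfrac12(\nu_++\nu_-)+\omega-\zeta,\qquad \nu=\tfrac12(\nu_+-\nu_-).
\]
So \eqref{struct} follows from \eqref{basic}. In particular, $\xi$ lies in the Sobolev space of order $-1$ and can be tested against $g=(\cdot-z)^{-1}$. We have $\cT g=\mp ig$ for $z\in\C^\pm$, and $\mu\pm\nu=\mu_\pm$. Therefore
\begin{equation}\label{recover}
D(z)=E(z)\exp\big\langle\xi,(\cdot-z)^{-1}\big\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Multiplicativity is Proposition \ref{alg}. The resolvent identity gives $\|\db F\,(\Res_H-\Res_0)\|_1\le C\|V\|_1|y|$. Hence $F(H)-f(H_0)\in\cL_1$, and its trace is $\frac1\pi\int\db F\,\sigma\,dA$. By \eqref{DL},
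\begin{equation}\label{sig}
\sigma=-L'+\sum_je_j,\qquad e_j(z)=\frac1{\lambda_j-z}-\frac1{x_j-z}.
\end{equation}
Since $|e_j(z)|\le|y_j|/(|y|\,|\lambda_j-z|)$, we have $\int|\db F\,e_j|\,dA\le C|y_j|$. So we may integrate term by term, and by \eqref{CP} the function $e_j$ contributes $F(\lambda_j)-f(x_j)$.

Next, $|L'(z)|\le Cy^{-2}$. Dominated convergence and Stokes' formula give
\[
\frac1\pi\int_{\C^\pm}\db F\,L'\,dA=\lim_{\eps\to0^+}\frac1\pi\int_{\C^\pm}\db F(z)L'(z\pm i\eps)\,dA=\pm\lim_{\eps\to0^+}\frac1{2\pi i}\int_\R f(x)L'(x\pm i\eps)\,dx .
\]
Thus $-L'$ contributes $-\langle\xi',f\rangle=\langle\xi,f'\rangle$.
\end{proof}

\subsection{A representation formula}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Insert \eqref{sig} into the integral in \eqref{jump}. The part coming from $-L'$ tends to $\langle\xi,f'\rangle$. The function $\Phi=\frac1{2\pi i}\cC f$ is Lipschitz in each half-plane and has jump $f$ across $\R$. The part coming from $e_j$ is
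\[
J_j=\Phi(\lambda_j+i\eps)-\Phi(\lambda_j-i\eps)-\Phi(x_j+i\eps)+\Phi(x_j-i\eps).
\]
If $|y_j|<\eps$, then $\lambda_j\pm i\eps$ and $x_j\pm i\eps$ lie in the same half-plane, so $|J_j|\le C|y_j|$. If $|y_j|>\eps$, then both points $\lambda_j\pm i\eps$ lie in the same half-plane, so $|J_j+f(x_j)|\le C\eps$. The total error is at most $C\sum_j\min(\eps,|y_j|)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Proposition \ref{ext} with $r<\min\{|y_j|:x_j\in I\}$. Then use Proposition \ref{uniq} and \eqref{TF}. By \eqref{jump}, the limit in the last assertion exists exactly when the increasing family of measures $\sum_{|y_j|>\eps}\delta_{x_j}$ is locally bounded on $I$.
\end{proof}

\begin{remark}
Two features of the toy models in \cite[Section 8]{BFN} hold in general. First, if $\im V\ge0$, then $\nu_-=0$, so $\im\xi\ge0$. Second, \eqref{struct} implies $\langle\xi,g(\cdot-s)\rangle\to0$ as $s\to\pm\infty$, for every $g\in\cD(\R)$. So if $H$ has $n<\infty$ non-real eigenvalues, the translates of $\xi_\R$ tend to $0$ at $-\infty$ and to $n$ at $+\infty$.
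\end{remark}

\section{The class of all perturbation determinants}

This section proves Theorem \ref{inv}, and all constants in it are absolute. For a function on $\C^+$, the quantities $h^*$ and $\Psi$ are defined with the upper cones only. The definition of $\Psi$ gives
\begin{equation}\label{point}
2|y|\log(1+|h(z)|)\le\Psi(h).
\end{equation}

\subsection{Necessity}
Let $Q=|B|^{1/2}$ and $M(z)=Q\Res_A(z)Q$. Let $s_k$ denote singular values, and put
\[
\Lambda(z)=\sum_k\log\big(1+s_k(M(z))^2\big).
\]

\begin{lemma}\label{max}
We have $\int_\R\Lambda^*(s)\,ds\le C\|B\|_1$.
\end{lemma}

\begin{proof}
Since $M(\bar z)=M(z)^*$, it suffices to consider $z\in\C^+$. For $0<t\le1$, let $R_t=(A-itQ^2-z)^{-1}$ and $M_t=QR_tQ$. The resolvent identity gives $M_t(I-itM)=M$, and $I-itM$ is invertible because $\im M\ge0$.

If $\|Mu\|\ge s\|u\|$ with $s>0$, then $v=(I-itM)u$ satisfies $\|v\|\le(s^{-1}+t)\|Mu\|=(s^{-1}+t)\|M_tv\|$. By the min-max principle,
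\[
s_k(M_t)\ge\frac{s_k(M)}{1+t\,s_k(M)} .
\]
Now $\int_0^1ts^2(1+ts)^{-2}dt=\log(1+s)-\frac s{1+s}$, which is comparable to $\log(1+s^2)$ for $s\geq0$. Therefore
\begin{equation}\label{avg}
\Lambda(z)\le C\int_0^1t\,\|M_t(z)\|_2^2\,dt .
\end{equation}

Next, $\im M_t=QR_t^*(y+tQ^2)R_tQ\ge tM_t^*M_t$. So $\Tr M_t$ is a Herglotz function, and it is bounded by $\|B\|_1/y$. It is therefore the Cauchy transform of a positive measure of mass at most $\|B\|_1$. Hence, for all $y>0$,
\[
t\int_\R\|M_t(x+iy)\|_2^2\,dx\le\int_\R\im\Tr M_t(x+iy)\,dx\le\pi\|B\|_1 .
\]
Apply the nontangential maximal theorem in $\HH^2$ \cite[Ch.~II]{Ga} to each matrix entry of $M_t$ and sum. This gives $t\int(\|M_t\|_2^2)^*\,ds\le C\|B\|_1$. Integrate in $t$ and use \eqref{avg}.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{inv}]
Let $\xi_2$ be Kre\u{\i}n's SSF of the self-adjoint pair $(A+B,A)$. Put $\eta=\xi_1+i\xi_2$, so that $\|\eta\|_{L^1}\le2\|V\|_1$. Define $h$ by \eqref{form}, that is, $1+h=D_{H/A}\,e^{-i\cC\xi_2}$.

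Let $\alpha_k$ be the non-zero eigenvalues of $X(z)=\operatorname{sgn}(B)M(z)$. For every $w\in\C$,
\[
D_{(A+wB)/A}(z)=\Det(I+wX(z))=\prod_k(1+w\alpha_k).
\]
This does not vanish for real $w$, so no $\alpha_k$ is real. With the principal branch of the logarithm,
\[
\sum_k\Log(1+\alpha_k)=\int_0^1\Tr\big(X(I+tX)^{-1}\big)\,dt .
\]
The right side is holomorphic in $z$, is a logarithm of $e^{\cC\xi_2}$, and tends to $0$ as $|y|\to\infty$. So it equals $\cC\xi_2$. Consequently
\[
1+h(z)=\prod_k\phi(\alpha_k),\qquad \phi(\alpha)=(1+i\alpha)\,e^{-i\Log(1+\alpha)} .
\]
We have $\phi(\alpha)=1+O(\alpha^2)$ near $0$, and $|\phi(\alpha)|\le e^\pi(1+|\alpha|)$ for all non-real $\alpha$. Thus $|\phi(\alpha)-1|\le C|\alpha|^2$, and
\[
\log(1+|h|)\le\sum_k\log\big(1+|\phi(\alpha_k)-1|\big)\le C\sum_k\log(1+|\alpha_k|^2)\le C\Lambda .
\]
The last step uses $s_k(X)\le s_k(M)$ and Weyl's inequality \cite[Ch.~II, \S3]{GK}, which applies because $r\mapsto\log(1+e^{2r})$ is convex and increasing. Lemma \ref{max} now gives $\Psi(h)\le C\|B\|_1$.
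\end{proof}

\subsection{A division lemma}
Put $\Psi_0(h)=\int\min(h^*,1)\,ds$, which is at most $\Psi(h)/\log2$.

\begin{lemma}\label{div}
There are constants $C,c>0$ with the following property. If $h$ is holomorphic in $\C^+$ and $\Psi(h)<\infty$, then $h=a+b\tilde h$, where $a,b\in\HH^1$, $\tilde h$ is holomorphic in $\C^+$, and
\[
\|a\|_{\HH^1}+\|b\|_{\HH^1}\le C\Psi_0(h),\qquad \Psi(\tilde h)\le\Psi(h)-c\Psi_0(h).
\]
\end{lemma}

\begin{proof}
The set $\Omega=\{h^*>1\}$ is open, and $|\Omega|\le\Psi_0(h)$. If it is empty, take $a=h$ and $b=\tilde h=0$. Otherwise let $I_n$ be its components, with centres $c_n$ and lengths $\ell_n$. Put $\delta(x)=\dist(x,\R\setminus\Omega)$. By the definition of $\Omega$ and continuity,
\begin{equation}\label{small}
|h(z)|\le1\qquad\text{if }y\ge\delta(x).
\end{equation}
Below, $N\ge2$ is a constant to be chosen, and $C$ does not depend on $N$.

\emph{Step 1: a cut-off.} Let $\chi$ equal $1$ for $y\le\delta(x)$, equal $0$ for $y\ge2\delta(x)$, and equal $2-y/\delta(x)$ in between. Then $\chi=\sum_n\chi_n$, a locally finite sum in $\C^+$, where $\chi_n$ is supported in the triangle $\Delta_n=\{x\in I_n,\ 0<y\le2\delta(x)\}$. The derivative $\db\chi_n$ is supported where $\delta(x)\le y\le2\delta(x)$. There $|h|\le1$ and $|\db\chi_n(z)|\le C/\dist(z,\partial I_n)$.

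\emph{Step 2: the divisor.} Let $g=\frac1{\pi i}\cC\one_\Omega$. Its real part is the Poisson integral of $\one_\Omega$, and $\|g\|_{\HH^2}^2=2|\Omega|$. For $z\in\Delta_n$ we have $(x-y/2,x+y/2)\subset\Omega$, so $\re g(z)\ge c_0:=\frac2\pi\arctan\frac12$. Put
\[
b=N\Big(\frac{1-e^{-g}}{1-e^{-c_0}}\Big)^2 .
\]
Then $0<|b|\le CN$ in $\C^+$, and $|b|\ge N$ on every $\Delta_n$. Since $|1-e^{-g}|\le|g|$, we also have $\|b\|_{\HH^1}\le CN|\Omega|$.

\emph{Step 3: the correction.} Let $p_n(z)=\ell_n/(z-c_n+i\ell_n)$, so that $|p_n|\ge1/3$ on $\Delta_n$. Define
\[
v_n(z)=\frac{p_n(z)}\pi\int_{\Delta_n}\frac{h(w)\,\db\chi_n(w)}{b(w)\,p_n(w)}\,\frac{dA(w)}{z-w}.
\]
Then $v_n$ is continuous in $\C^+$ and $\db v_n=h\,\db\chi_n/b$. For an endpoint $e$ of $I_n$,
\[
\int_{|w-e|\le2\ell_n}\frac{dA(w)}{|w-e|\,|z-w|}\le C\log\Big(1+\frac{\ell_n}{|z-e|}\Big).
\]
If $z$ lies in the cone at $s$, then $|z-t|\ge|s-t|/\sqrt2$ for every real $t$. With Steps 1 and 2, this gives
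\[
v_n^*(s)\le\frac CN\,\frac{\ell_n}{\ell_n+|s-c_n|}\sum_{e\in\partial I_n}\log\Big(1+\frac{\ell_n}{|s-e|}\Big),\qquad \int v_n^*\,ds\le\frac{C\ell_n}N .
\]
Since $2y|v_n(z)|\le\int v_n^*$, the series $v=\sum v_n$ converges locally uniformly in $\C^+$. Moreover, $\int v^*\le C|\Omega|/N$.

\emph{Step 4: conclusion.} Put
\[
\tilde h=\frac{\chi h}b-v,\qquad a=h-b\tilde h=(1-\chi)h+bv .
\]
Since $\db\tilde h=0$, both functions are holomorphic. By \eqref{small}, $a^*\le\min(h^*,1)+CNv^*$. Hence $\|a\|_{\HH^1}\le\int a^*\le C\Psi_0(h)$.

Also $\tilde h^*\le h^*/2+v^*$. The function $s\mapsto\log(1+s)-\log(1+s/2)$ is increasing and concave, so it is at least $\log(4/3)\min(s,1)$. Therefore
\[
\Psi(\tilde h)\le\int\log(1+h^*/2)\,ds+\int v^*\,ds\le\Psi(h)-\big(\log\tfrac43-C/N\big)\Psi_0(h).
\]
It remains to fix $N$ large.
\end{proof}

\subsection{Sufficiency}

\begin{lemma}\label{real}
Let $k_{pq}\in L^1(\R)$, $p,q\ge1$, with $\Sigma:=\sum_{p,q}\|k_{pq}\|_{L^1}<\infty$. Then $\Det(\delta_{pq}+\cC k_{pq})$ is the perturbation determinant of a pair with $H_0$ self-adjoint and $\|V\|_1\le\Sigma$.
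\end{lemma}

\begin{proof}
Let $H_0$ be multiplication by $t$ on $\bigoplus_{p,q}L^2(\R)$. Define maps $Q_1,Q_2$ from $\ell^2$ into this space by
\[
(Q_1u)_{pq}=\bar k_{pq}|k_{pq}|^{-1/2}u_p,\qquad (Q_2u)_{pq}=|k_{pq}|^{1/2}u_q ,
\]
with value $0$ where $k_{pq}=0$. Then $\|Q_1\|_2^2=\|Q_2\|_2^2=\Sigma$, and $Q_1^*\Res_0(z)Q_2$ has entries $\cC k_{pq}(z)$. Take $V=Q_2Q_1^*$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{inv}]
Under direct sums, determinants multiply and trace norms add. So it suffices to realize three functions: $e^{\cC\eta}$; the function equal to $1+h$ in $\C^+$ and to $1$ in $\C^-$; and the analogous function with the half-planes exchanged. The third case reduces to the second by passing from $V$ to $V^*$.

\emph{The exponential.} Successive approximation by step functions gives $\eta=\sum_nc_n\one_{[\alpha_n,\beta_n]}$ with $\sum|c_n|(\beta_n-\alpha_n)\le2\|\eta\|_{L^1}$. Splitting terms, we may assume $|c_n|\le1/2$. Cauchy's formula on a contour shrinking to the segment gives
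\[
e^{c_n\cC\one_{[\alpha_n,\beta_n]}(z)}=\Big(\frac{\beta_n-z}{\alpha_n-z}\Big)^{c_n}=1+\cC k_n(z),\qquad k_n(t)=\frac{\sin\pi c_n}\pi\Big(\frac{\beta_n-t}{t-\alpha_n}\Big)^{c_n}\one_{(\alpha_n,\beta_n)}(t).
\]
Here $\|k_n\|_{L^1}\le C|c_n|(\beta_n-\alpha_n)$. Apply Lemma \ref{real} to the diagonal matrix with entries $k_n$.

\emph{The factor $1+h$ in $\C^+$.} Start from $h_1=h|_{\C^+}$ and iterate Lemma \ref{div}, so that $h_n=a_n+b_nh_{n+1}$. The estimates telescope:
\[
\sum_n\big(\|a_n\|_{\HH^1}+\|b_n\|_{\HH^1}\big)\le C\sum_n\Psi_0(h_n)\le\frac Cc\,\Psi(h).
\]
For fixed $z$, the numbers $h_n(z)$ are bounded by \eqref{point}, and $b_n(z)\to0$. Hence $b_1\cdots b_nh_{n+1}\to0$ pointwise, and
\[
h=a_1+b_1a_2+b_1b_2a_3+\cdots\qquad\text{in }\C^+ .
\]
Let $X(z)$ be the matrix with $X_{1n}=a_n$, $X_{n+1,n}=-b_n$ and all other entries zero. Expansion along the first row shows that the $n\times n$ section of $I+X$ has determinant $1+\sum_{l\le n}b_1\cdots b_{l-1}a_l$. The sections of $X(z)$ converge in $\cL_1$, so $\Det(I+X)=1+h$.

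Finally, for $u\in\HH^1$, the Cauchy transform of $u(\cdot+i0)/(2\pi i)$ equals $u$ in $\C^+$ and $0$ in $\C^-$. Apply Lemma \ref{real} with $k_{pq}=X_{pq}(\cdot+i0)/(2\pi i)$.
\end{proof}

\section{The SSF for relatively trace class perturbations}

As in \cite{BFN}, we reduce to the trace class case by a change of the spectral variable.

\begin{proof}[Proof of Theorem \ref{rel}]
Put $X=(H+c)^{-m}$ and $X_0=(H_0+c)^{-m}$. The function $\varphi(z)=(z+c)^{-m}$ maps $S$ conformally onto $\C\setminus(-\infty,0]$. Partial fractions give, for $z\in S$ in the resolvent set of $H$,
\begin{equation}\label{pf}
\varphi'(z)\Res_X(\varphi(z))=\Res_H(z)+\frac m{z+c}+\sum_{\varrho^m=1,\ \varrho\ne1}\varrho\,\big(H+c-\varrho(z+c)\big)^{-1}.
\end{equation}
By the sector condition, all terms after $\Res_H(z)$ are holomorphic in $S$. By \eqref{pf} and the spectral mapping theorem, the non-real spectrum of $H$ consists of eigenvalues $\lambda_j$, and the $\varphi(\lambda_j)$ are the non-real eigenvalues of $X$, with the same Riesz projections. On compact subsets of $S$, the quantity $|\im\varphi(z)|$ is comparable to $|y|$. So $\sum|y_j|$ converges over the $\lambda_j$ in any bounded set.

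Let $F$ be compactly supported in $S$. Write $F=G\circ\varphi$ and $g=G|_\R$. By \eqref{pf}, $F$ is admissible for $H$ if and only if $G$ is admissible for $X$. Changing variables,
\[
G(X)=\frac1\pi\int\db F(z)\,\varphi'(z)\Res_X(\varphi(z))\,dA=F(H),
\]
because the holomorphic terms in \eqref{pf} integrate to zero. Also $g(X_0)=f(H_0)$. If $f\in\cG$, then $g\in\cG$ by Remark \ref{conv}. Proposition \ref{ext} then supplies $G$, and hence $F$, with support as close to $\R$ as we wish.

Let $\gamma_j=\one_{(\re\varphi(\lambda_j),\infty)}-\one_{(\varphi(x_j),\infty)}$. Both endpoints tend to $0$ as $\lambda_j\to\infty$ in the sector, and $\|\gamma_j\|_{L^1}\le C|y_j|$ for bounded $\lambda_j$. So $\gamma=\sum_j\gamma_j$ belongs to $L^1_{\rm loc}(0,\infty)$. Formula \eqref{TF} for $(X,X_0)$ reads
\[
\Tr\big(F(H)-f(H_0)\big)=\big\langle\xi(\cdot;X,X_0)+\gamma,\,g'\big\rangle+\sum_j\big(F(\lambda_j)-f(x_j)\big).
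\]
Since $\varphi$ is decreasing on $(-c,\infty)$, we take $\xi=-\big(\xi(\cdot;X,X_0)+\gamma\big)\circ\varphi$. Finally, $F(H)$ and the sum do not involve $(c,m)$, and $\cG$ is dense. So $\xi'$ does not depend on $(c,m)$.
\end{proof}

\section{Schr\"odinger operators with complex potentials}

The following result is proved in \cite[Section 7]{BFN} for $d=3$ and smooth test functions, assuming finitely many eigenvalues and finitely many spectral singularities, each of finite order. For test functions in $\cG$ no spectral assumption is needed.

\begin{cor}
Let $H_0=-\Delta$ on $L^2(\R^d)$, $d\ge1$. Let $V$ be a measurable complex potential with $|V(x)|\le C\langle x\rangle^{-\delta}$ for some $\delta>d$. Then Theorem \ref{rel} applies to $H=H_0+V$, for every integer $m\ge1$ with $m+1>d/2$ and all large $c$.
\end{cor}

\begin{proof}
The spectrum of $H$ lies within distance $\|V\|_\infty$ of $[0,\infty)$. This gives the sector condition for large $c$. Put $p=m+1$ and $a=\delta/p$. Then $\langle x\rangle^{-a}(H_0+c)^{-1}\in\cL_p$ by \cite[Theorem 4.1]{Si}.

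For $0\le s\le\delta$, we have $\langle x\rangle^{-s}H\langle x\rangle^s=H_0+P_s$, where $P_s$ is of first order with bounded coefficients. So, for large $c$,
\[
\langle x\rangle^{-s-a}(H+c)^{-1}\langle x\rangle^s=\langle x\rangle^{-a}(H_0+c)^{-1}\big(I+P_s(H_0+c)^{-1}\big)^{-1}\in\cL_p .
\]
Multiplying these operators for $s=(l-1)a,\dots,a,0$ gives $\langle x\rangle^{-la}(H+c)^{-l}\in\cL_{p/l}$ for $1\le l\le m$. The same holds for $H^*$ and $H_0$. By H\"older's inequality, every term of
\[
(H+c)^{-m}-(H_0+c)^{-m}=-\sum_{l=1}^m(H+c)^{-l}\,V\,(H_0+c)^{-(p-l)}
\]
is of trace class.
\end{proof}

\section{Explicit examples and optimality}

\subsection{Nilpotent matrices}

\begin{proof}[Proof of Theorem \ref{opt}(i) and (ii)]
Let $f\in\cG_K$ with $K>k$. Proposition \ref{ext}, applied with $V=0$, gives an extension $F$ of some type $K'>k$. Let $(H,H_0)$ be a pair as in the definition of $N_k$. Since $\Tr B=0$, we have $\kappa=\|B\|_1\le k$. Then \eqref{basic} and \eqref{lower} give $\|\Res_H(z)\|\le2|y|^{-1}e^{k/|y|}$. Differentiating \eqref{CP} along $\R$ shows that $F(H)=f(H)$. Hence
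\[
N_k(f)\le\frac{2k}\pi\int|\db F|\,y^{-2}e^{k/|y|}\,dA<\infty .
\]

For the converse, let $S_n$ be the $n\times n$ matrix with ones strictly below the diagonal and zeros elsewhere. Put $P=\pm ikS_n/n$. The matrix $S_n+S_n^*$ has the simple eigenvalue $n-1$ and the eigenvalue $-1$ with multiplicity $n-1$. So $\|\im P\|_1\le k$, and also $\|P\|\le k$. Let
\[
\Gamma_k=\sup\big\{\|f(s+P)\|:\ s\in\R,\ n\ge1,\ \text{both signs}\big\}.
\]
Taking $H=s+P$ and $H_0=\re H$ shows that $\Gamma_k\le N_k(f)+\|f\|_\infty$.

Suppose that $\Gamma_k<\infty$. Since $f(s+P)=\sum_{l<n}f^{(l)}(s)P^l/l!$, we have
\[
\hat f(t)\,e^{itP}=\int_{\supp f}e^{-its}f(s+P)\,ds .
\]
Choose the sign so that $itP=k|t|S_n/n$, and let $u=n^{-1/2}(1,\dots,1)$. Then $\langle S_n^lu,u\rangle=n^{-1}\binom n{l+1}$. For $K<k$, the bound $\binom{2l}l\ge4^l/(2l+1)$ gives
\[
\liminf_{n\to\infty}\|e^{itP}\|\ge\sum_{l\ge0}\frac{(k|t|)^l}{l!\,(l+1)!}\ge c_K\sum_{l\ge0}\frac{(4K|t|)^l}{(2l)!}\ge\frac{c_K}2\,e^{2\sqrt{K|t|}} .
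\]
Therefore $f\in\cG_K$. This proves (i).

If $f$ belongs to no $\cG_K$, then $\Gamma_k=\infty$ for every $k$. For each $q\ge1$, take $k=2^{-q}$ and a matrix $H_q=s+P$ with $s\in\supp f$ and $\|f(H_q)\|\ge q$. The operator $H=\bigoplus_qH_q$ is bounded, and $\|\im H\|_1\le1$. A non-real point of its spectrum would be an eigenvalue of one of the blocks, which is impossible. This proves (ii).
\end{proof}

\subsection{An SSF which is not a measure}

\begin{proof}[Proof of Theorem \ref{opt}(iii)]
The upper bound follows from \eqref{struct}. For the rest, let $D=1$ in $\C^-$ and $D(z)=e^{-i/z}(1+i/z)$ in $\C^+$. Then $|D(z)-1|\le C|z|^{-2}$, so $\Psi(D-1)<\infty$. By Theorem \ref{inv}, $D$ is the determinant of a pair $(H,H_0)$. It has no zeros, and
\[
\xi(\lambda)=-\frac1{2\pi(\lambda+i0)}+\frac1{2\pi i}\Log\Big(1+\frac i\lambda\Big).
\]
The second term is locally integrable and the first is not a measure.

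For $a>0$ and $s\in\R$, the pair $(s+aH,s+aH_0)$ has perturbation $aV$ and SSF $\xi_a=\xi((\cdot-s)/a)$. As $a\to\infty$,
\[
a^{-1}\langle\xi_a,g\rangle\longrightarrow-\tfrac12\big(\cT g(s)-ig(s)\big).
\]
The adjoint pair has SSF $\bar\xi_a$ and gives the limit $-\frac12(\cT g(s)+ig(s))$. So the supremum in (iii) is at least a fixed multiple of $|g(s)|+|\cT g(s)|$, for every $s\in\R$.
\end{proof}

\end{document}
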